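\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Lu}{\mathcal{L}}

\begin{document}
\title[Positive solutions in planar annuli]{Exact number of positive solutions to the Lane--Emden equation in planar annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lane--Emden equation has many positive solutions in a thin annulus, but the known constructions do not tell whether there are others. This paper lists all of them, in the plane, in two regimes. If the exponent $p$ lies below a universal threshold $p_0>1$, then in \emph{every} annulus each positive solution is either radial or a rotation of the unique least-energy solution with $k$-fold symmetry, and the number of solutions is given exactly in terms of one eigenvalue. For arbitrary $p>1$, the same description holds in thin annuli for all solutions whose energy is at most a small multiple of the radius. Neither symmetry nor a bound on the Morse index is assumed. All the nonradial solutions are nondegenerate modulo rotations, which yields rates of extinction for fast diffusion. The case of general $p$ and large energy remains open.
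\end{abstract}
\maketitle

\section{Introduction}\label{S:Intro}

Coffman~\cite{Co} discovered that a superlinear elliptic equation in an annulus can have arbitrarily many positive solutions, in contrast to the situation in a ball~\cite{GNN}. The model case is the Dirichlet problem for the \emph{Lane--Emden equation},
\begin{equation}\label{LE}
-\Delta u=u^p,\quad u>0\ \mbox{ in } A_R,\qquad u=0\ \mbox{ on }\partial A_R,
\end{equation}
where $p>1$ and
$$
A_R:=\{x\in\R^2\colon R<|x|<R+1\},\qquad R>0.
$$
By scaling, this covers all planar annuli. We call two solutions \emph{equivalent} if they differ by a rotation.

\begin{theorem}[Many positive solutions~\cite{Co,Li,SSLin}]\label{T:Co}
For every $p>1$, the number of nonequivalent solutions to \eqref{LE} tends to infinity as $R\to\infty$.
\end{theorem}

These solutions are obtained as follows. For $k\in\N$, minimize the quotient $\|\nabla u\|_{L^2}/\|u\|_{L^{p+1}}$ among functions in $H^1_0(A_R)$ which are $2\pi/k$-periodic in the polar angle $\theta$. There is a positive minimizer which is even in $\theta$ and nonincreasing for $0<\theta<\pi/k$, and a multiple of it solves \eqref{LE} (see Lemma \ref{L:min}). We fix one such solution and call it $u_k$. For each $k$ it is nonradial when $R$ is large. In addition, \eqref{LE} has exactly one radial solution $u_0$ (see~\cite{NN}).

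Theorem \ref{T:Co} has been refined in many ways. Higher dimensions are treated in~\cite{Li,SSLin,By,CW}, multibump solutions in more general expanding domains are constructed in~\cite{DY}, and bifurcation from $u_0$ is established in~\cite{GGPS}. These are existence results, and they give lower bounds for the number of solutions. They leave open the converse question: \emph{are $u_0,u_1,u_2,\ldots$ the only solutions, and how many of them are distinct\/}?

Much less is known in this direction. The method of moving planes does not apply, and the available symmetry theorems require a low Morse index~\cite{Pa,PW}. In a \emph{fixed} domain the solution is unique for $p$ close to $1$ (see~\cite{Lin,DGP}), but by Theorem \ref{T:Co} this range of $p$ shrinks to nothing as $R\to\infty$. Akagi, Ikoma and Maekawa~\cite[Proposition 1.2]{AIM} proved that $u_1$ is nondegenerate modulo rotations for large $R$. The analogous question for convex planar domains has just been answered in~\cite{CLPZZ,BCDT}, where uniqueness is proved for every $p>1$; those proofs use the convexity of the domain in an essential way.

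Our aim is to answer the above question in two regimes. Let $\Lu_u:=-\Delta-pu^{p-1}$ be the linearized operator at a solution $u$, under the Dirichlet condition, and define $K=K(p,R)>0$ by
\begin{equation}\label{K}
-K^2:=\min_{z\in H^1_0(A_R)\setminus\{0\}}\frac{\int_{A_R}\big(|\nabla z|^2-pu_0^{p-1}z^2\big)\,\d x}{\int_{A_R}|x|^{-2}z^2\,\d x}.
\end{equation}
The minimum is negative, as one sees by taking $z=u_0$.

\begin{theorem}[Classification in all annuli]\label{T:A}
There exists a universal constant $p_0>1$ such that the following hold for all $p\in(1,p_0]$ and all $R>0$\/{\rm :}
\begin{enumerate}
\item[(i)] Every solution to \eqref{LE} is equivalent to exactly one of the solutions $u_k$ with $0\le k<K$. Hence there are exactly $\lceil K\rceil$ nonequivalent solutions.
\item[(ii)] For $1\le k<K$, one has $\partial_\theta u_k<0$ for $0<\theta<\pi/k$ and $\ker\Lu_{u_k}=\mathrm{span}\{\partial_\theta u_k\}$, and the Morse index of $u_k$ is $2k-1$.
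\item[(iii)] The kernel of $\Lu_{u_0}$ is trivial if and only if $K\notin\N$.
\end{enumerate}
\end{theorem}

The point is that $p_0$ does not depend on $R$. Indeed, the proof shows that $K/(\pi R\sqrt{p-1})\to1$ as $(p,R)\to(1,\infty)$, so that the theorem covers arbitrarily large numbers of solutions for one fixed exponent. In particular, no secondary bifurcation occurs.

The second result holds for every exponent. Let $e_p$ be the Dirichlet integral of the positive finite-energy solution to the Dirichlet problem for $-\Delta u=u^p$ in $\R\times(0,1)$ (see Lemma \ref{L:w}).

\begin{theorem}[Classification in thin annuli]\label{T:B}
For every $p>1$ there exists $\delta>0$ with the following property. If $R\ge1/\delta$ and $u$ is a solution to \eqref{LE} satisfying
\begin{equation}\label{low}
\int_{A_R}|\nabla u|^2\,\d x\le\delta R,
\end{equation}
then $u$ is nonradial, $u$ is equivalent to $u_k$ for some $k\ge1$, and $\ker\Lu_u=\mathrm{span}\{\partial_\theta u\}$. Moreover, if $E>0$ is not a multiple of $e_p$ and $R$ is large enough, then exactly $\lfloor E/e_p\rfloor$ nonequivalent solutions satisfy $\int_{A_R}|\nabla u|^2\,\d x\le E$.
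\end{theorem}

Condition \eqref{low} allows a number of bumps proportional to $R$. Our results do not cover solutions with $p>p_0$ outside the range of Theorem \ref{T:B}, and for these the question remains open.

We also give an application to the fast diffusion equation,
\begin{equation}\label{FDE}
\partial_{\mathsf t}(\varrho^p)=\Delta\varrho\ \mbox{ in }A_R\times(0,\infty),\qquad \varrho|_{\partial A_R}=0,\qquad \varrho(\cdot,0)=\varrho_0,
\end{equation}
where $0\le\varrho_0\in H^1_0(A_R)\setminus\{0\}$. The energy solution vanishes at a finite time $\mathsf t_*$, and there is a solution $u$ of \eqref{LE} such that
$$
\mathcal E(\mathsf t):=\Big\|(\mathsf t_*-\mathsf t)^{-1/(p-1)}\varrho(\cdot,\mathsf t)-\big(\tfrac{p-1}p\big)^{1/(p-1)}u\Big\|_{H^1_0(A_R)}\to0\quad\mbox{ as }\ \mathsf t\nearrow\mathsf t_*
$$
(see~\cite{BH,FS} and~\cite[Theorem 1.1]{AIM}). Sharp rates are known for nondegenerate $u$ (see~\cite{BF}) and for $u=u_1$ in thin annuli (see~\cite{AIM}).

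\begin{corollary}[Rate of extinction]\label{C:FDE}
Assume either that $p\le p_0$ and $K\notin\N$, or that $R\ge1/\delta$ and $(\|\nabla\varrho_0\|_{L^2}/\|\varrho_0\|_{L^{p+1}})^{2(p+1)/(p-1)}\le\delta R$. Then
$$
\mathcal E(\mathsf t)\le C(\mathsf t_*-\mathsf t)^{\mu_+/(p-1)}\quad\mbox{ for }\ 0\le\mathsf t<\mathsf t_*,
$$
where $\mu_+$ is the least positive eigenvalue of $\Lu_uz=\mu u^{p-1}z$.
\end{corollary}

In the proofs the polar angle plays the role of time, a point of view due to Kirchg\"assner~\cite{Ki}. For $p$ close to $1$, a spectral gap estimate of the kind used for invariant manifolds (cf.~\cite{Ki,Mi}) shows that a solution is determined by two numbers, and this forces dihedral symmetry. Nondegeneracy is then inherited from the limit equation $\ddot y+y\log y=0$; see~\cite{WZ} for the passage from power to logarithmic nonlinearities. For general $p$, we use instead the conserved Hamiltonian, together with Dancer's nondegeneracy theorem in the strip~\cite{Da}. This part is an analogue of the description of periodic orbits near a homoclinic orbit of a conservative system (cf.~\cite{VF}).

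\bigskip\noindent
{\bf Structure of the paper.} In Section \ref{S:strip}, the problem is transferred to an infinite strip. Sections \ref{S:sym} and \ref{S:ker} deal with symmetry and nondegeneracy for nearly linear exponents, and Theorem \ref{T:A} is proved in Section \ref{S:pfA}. Section \ref{S:dilute} describes solutions consisting of distant bumps. Theorem \ref{T:B} and Corollary \ref{C:FDE} are proved in Section \ref{S:pfB}. The appendix treats the limit equation.

\bigskip\noindent
{\bf Notation.} We set $S:=\R\times(0,\pi)$, with coordinates $(s,t)$, and $\omega_0(t):=\sqrt{2/\pi}\,\sin t$. All equations in $S$ are supplemented with the homogeneous Dirichlet condition on $\partial S$. The letters $C$ and $c$ stand for positive constants whose values may change.

\section{Reduction to an infinite strip}\label{S:strip}

Put $\ell:=\pi^{-1}\log(1+1/R)$ and $m(t):=\e^{2\ell t}$. The change of variables
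$$
U(s,t):=(R\ell)^{2/(p-1)}u\big(R\e^{\ell t}\cos\ell s,\,R\e^{\ell t}\sin\ell s\big)
$$
identifies solutions to \eqref{LE} with those solutions to
\begin{equation}\label{strip}
-\Delta U=m(t)U^p,\quad U>0\ \mbox{ in }S
\end{equation}
which have period $2\pi/\ell$ in $s$. We shall regard $\ell$ and the period as independent parameters. A \emph{periodic solution} is a solution to \eqref{strip} with any period in $s$, possibly independent of $s$. A \emph{Jacobi field} is a bounded solution to the linearization of \eqref{strip}.

\begin{lemma}[Uniform estimates]\label{L:bdd}
Let $\bar p>1$. There exists $C>0$ such that every periodic solution with $1<p\le\bar p$ and $0\le\ell\le1$ satisfies $U^{p-1}\le C$ and
\begin{equation}\label{Har}
\frac{U(s,t)}{\sin t}\le C\,\frac{U(s',t')}{\sin t'}\quad\mbox{ whenever }\ |s-s'|\le1.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $M_j:=\max U_j^{p_j-1}\to\infty$ and $p_j\to p_\infty$. Divide $U_j$ by its maximum and dilate by $\sqrt{M_j}$ around a maximum point. A subsequence converges to a bounded positive solution of $-\Delta U=cU^{p_\infty}$ in $\R^2$, or in a half-plane with zero boundary values. For $p_\infty>1$ this contradicts the Liouville theorems in~\cite{GS}. For $p_\infty=1$ it is impossible, because the domain contains discs whose first Dirichlet eigenvalue is less than $c$. Thus \eqref{strip} is a linear equation with a uniformly bounded potential, and \eqref{Har} follows from the boundary Harnack inequality and Hopf's lemma.
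\end{proof}

\begin{lemma}[Symmetric minimizers]\label{L:min}
For every $L>0$ there is a $2L$-periodic solution $U_L$, even in $s$, which minimizes $\int|\nabla U|^2/(\int m|U|^{p+1})^{2/(p+1)}$ among $2L$-periodic functions, the integrals being taken over one period. It has Morse index one in this class, and either $\partial_sU_L\equiv0$ or $\partial_sU_L<0$ for $0<s<L$. For fixed $p$, its Dirichlet integral over one period is bounded uniformly for $L\ge1$ and $\ell\ge0$.
\end{lemma}

\begin{proof}
A nonnegative minimizer exists by compactness. Its Steiner symmetrization on the circle $\R/2L\Z$ is again a minimizer (see~\cite{Ka}), and a multiple of it solves \eqref{strip}. The dichotomy follows from the strong maximum principle for $-\partial_sU_L\ge0$. The second variation is negative at $U_L$ and, by minimality, nonnegative on a hyperplane. The last assertion follows by inserting a fixed test function supported in $(-1,1)\times(0,\pi)$.
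\end{proof}

The solution $u_k$ of the introduction corresponds to $U_L$ with $L=\pi/(k\ell)$.

\section{Dihedral symmetry for nearly linear exponents}\label{S:sym}

In this section and the next, $\eta:=p-1$ and $\ell$ belong to $(0,\vep_0]$, where $\vep_0>0$ is a universal constant which will be decreased finitely many times. All constants are independent of $\eta$ and $\ell$.

Let $(\lambda,\omega)$ be the principal Dirichlet eigenpair of $-\omega''=\lambda m\omega$ in $(0,\pi)$, with $\omega>0$ and $\int_0^\pi\omega^2\,\d t=1$. Set
$$
H:=-\partial_t^2-\lambda m,\qquad PW:=\int_0^\pi W\omega\,\d t,\qquad QW:=W-\omega PW.
$$
As $\ell\to0$, we have $\lambda m\to1$ uniformly and $\omega\to\omega_0$ in $C^2$. The first eigenvalue of $H$ is $0$ and the second tends to $3$, so we may assume that the latter is at least $14/5$. In terms of $v:=\lambda^{-1/\eta}U$, equation \eqref{strip} becomes
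\begin{equation}\label{v}
-v_{ss}+Hv=\eta N(v),\qquad N(v):=\lambda m\,v\,\frac{v^\eta-1}\eta.
\end{equation}
We write $a:=Pv$. Primes denote derivatives in $s$, and dots denote derivatives in the slow variable $\sigma:=\sqrt\eta\,s$. Then, by \eqref{Har} and \eqref{v},
\begin{equation}\label{a}
c\,a\omega\le v\le Ca\omega,\qquad \ddot a=-PN(v).
\end{equation}

\begin{lemma}\label{L:amp}
Every periodic solution satisfies $c\le\max a\le C$.
\end{lemma}

\begin{proof}
At a maximum point of $a$ we have $PN(v)\ge0$. Hence $v\ge1$ somewhere, which gives the lower bound. Next, $N(v)\ge\lambda m\,v\log v$. By \eqref{a}, there are constants $C_1,a_1>0$ such that $PN(v)\ge-C_1$ everywhere and $PN(v)\ge1$ wherever $a\ge a_1$. If $\max a>a_1$, then $a$ decreases from a maximum point to the next critical point, at which $a<a_1$. Integrating between these two points, we get
$$
0=\int\ddot a\,\dot a\,\d\sigma=\int PN(v)\,|\dot a|\,\d\sigma\ge(\max a-a_1)-C_1a_1,
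$$
and the upper bound follows.
\end{proof}

Consequently $0\le pv^\eta\le1+C\eta$. Therefore the difference of two periodic solutions, as well as any Jacobi field of a periodic solution, is a bounded solution to an equation of the form
\begin{equation}\label{lin}
-W_{ss}+HW=gW\ \mbox{ in }S,\qquad\|g\|_{L^\infty}\le6/5.
\end{equation}
Let $\rho(s):=\e^{-\mu|s|}$ with $\mu^2=7/5$.

\begin{lemma}[Two numbers determine a solution]\label{L:cone}
Let $W$ be a bounded solution to \eqref{lin} and set $b:=PW$. Then, for every $s_0\in\R$,
\begin{equation}\label{cone}
\|\rho(\cdot-s_0)W\|_{L^2(S)}+\sup_{0<t<\pi}\frac{|W(s_0,t)|}{\omega(t)}\le C\big(|b(s_0)|+|b'(s_0)|\big).
\end{equation}
\end{lemma}

\begin{proof}
We may take $s_0=0$. Put $G:=gW$. Since
$$
b(s)=b(0)+sb'(0)-\int_0^s(s-s')PG(s')\,\d s'
$$
and $\int_0^\infty s\e^{-\mu s}\,\d s=5/7$, Young's inequality on each half-line gives
$$
\|\rho b\|_{L^2}\le C\big(|b(0)|+|b'(0)|\big)+\tfrac57\|\rho PG\|_{L^2}.
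$$
Testing the equation with $\rho^2QW$, we obtain
$$
\|\partial_s(\rho QW)\|_{L^2}^2+\big(\tfrac{14}5-\mu^2\big)\|\rho QW\|_{L^2}^2\le\|\rho QG\|_{L^2}\|\rho QW\|_{L^2},
$$
and hence
\begin{equation}\label{Qest}
\|\rho QW\|_{L^2}\le\tfrac57\|\rho QG\|_{L^2}.
\end{equation}
By orthogonality, $\|\rho W\|_{L^2}\le C(|b(0)|+|b'(0)|)+\frac57\cdot\frac65\|\rho W\|_{L^2}$. This bounds the first term in \eqref{cone}. The second is then bounded by the $C^1$ estimate up to the boundary.
\end{proof}

Denote by $\Sol_L$ the set of positive solutions to \eqref{v} which are even and $2L$-periodic in $s$ and satisfy $a'<0$ in $(0,L)$.

\begin{proposition}[Dihedral symmetry]\label{P:sym}
Let $v$ be a periodic solution with $v_s\not\equiv0$. Then all zeros of $a'$ are simple, and a translate of $v$ belongs to $\Sol_L$ for some $L>0$.
\end{proposition}

\begin{proof}
The first assertion is Lemma \ref{L:cone} for $W=v_s$. If $a'(s_0)=0$, then $W(s,t):=v(s_0+s,t)-v(s_0-s,t)$ satisfies $b(0)=b'(0)=0$, and so $W\equiv0$. Thus $v$ is even about every zero of $a'$. It remains to move a maximum point of $a$ to the origin and to call the next zero $L$.
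\end{proof}

\begin{lemma}\label{L:floq}
Let $v\in\Sol_L$ and $k\in\N$. Every $2kL$-periodic Jacobi field of $v$ is the sum of a multiple of $v_s$ and an even $2L$-periodic Jacobi field.
\end{lemma}

\begin{proof}
By Lemma \ref{L:cone} at $s_0=0$, the odd Jacobi fields are multiples of $v_s$, and the even ones form a space of dimension at most one. Let $z\not\equiv0$ be an even $2kL$-periodic Jacobi field and $b:=Pz$. Then $z(\cdot+2L)=\alpha z+\beta v_s$ for some $\alpha,\beta\in\R$. By Lemma \ref{L:cone} again, the function $ba''-b'a'$ has no zero. It has period $2kL$ and is multiplied by $\alpha$ under translation by $2L$. Hence $\alpha=1$. Then $z=z(\cdot+2kL)=z+k\beta v_s$, and so $\beta=0$.
\end{proof}

We finally consider solutions independent of $s$. For $g=g(t)$ as in \eqref{lin}, the second eigenvalue of $H-g$ is positive. The difference of two distinct such solutions $v,\tilde v$ would be a sign-changing element of the kernel of such an operator, because $\int mv\tilde v(v^\eta-\tilde v^\eta)\,\d t=0$. Hence there is only one, which we call $v_0$; it corresponds to $u_0$. The operator $H-\eta N'(v_0)$ on $(0,\pi)$ has one negative eigenvalue $-\gamma$, and its other eigenvalues are positive. In view of \eqref{K},
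\begin{equation}\label{L0}
K=\frac{\sqrt\gamma}{\ell}=\frac\pi{\ell L_0},\quad\mbox{ where }\ L_0:=\frac\pi{\sqrt\gamma}.
\end{equation}

\section{Logarithmic limit and nondegeneracy}\label{S:ker}

The goal of this section is the following

\begin{proposition}[Nondegeneracy modulo translations]\label{P:nondeg}
If $\vep_0$ is small enough, then no $v\in\Sol_L$, with any $L>0$, has a nontrivial even $2L$-periodic Jacobi field.
\end{proposition}

The relevant limit problem is
\begin{equation}\label{log}
\ddot y+y\log y=0,\qquad y(0)=y_0\ge1,\quad\dot y(0)=0,
\end{equation}
and its linearization is
\begin{equation}\label{loglin}
\ddot b+(1+\log y)\,b=0.
\end{equation}
The next lemma is proved in Appendix \ref{A:log}.

\begin{lemma}[Logarithmic oscillator]\label{L:log}
Let $y\in C^2(\R)$ be a nonnegative solution to \eqref{log}. Then $y>0$ and $y_0\le\sqrt\e$. If $y_0>1$, then \eqref{loglin} has no nontrivial bounded even solution. If $1<y_0<\sqrt\e$, then $y$ is periodic, with least period $2\pi+(\pi/3+o(1))(y_0-1)^2$ as $y_0\to1$.
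\end{lemma}

Set $a_*:=\exp(-\int_0^\pi\omega_0^2\log\omega_0\,\d t)$ and $v_*:=a_*\omega_0$.

\begin{lemma}[Passage to the limit]\label{L:lim}
Let $(\eta_j,\ell_j)\to(0,0)$, and let $v_j$ be periodic solutions such that $a_j$ is maximal at $0$. Let $z_j$ be Jacobi fields of $v_j$ such that $b_j:=Pz_j$ satisfies $|b_j(0)|+|\dot b_j(0)|=1$. Then, along a subsequence and as functions of $\sigma$,
$$
a_j\to a_*y,\quad b_j\to b\ \mbox{ in }C^1_{\rm loc}(\R),\qquad v_j\to yv_*,\quad z_j/\omega\to b
$$
uniformly for bounded $\sigma$ and $t\in(0,\pi)$. Here $y>0$ solves \eqref{log} and $b$ solves \eqref{loglin}.
\end{lemma}

\begin{proof}
By Lemma \ref{L:amp}, $N(v_j)$ is uniformly bounded. Estimate \eqref{Qest} holds for any bounded right-hand side $G$. Applied to translates of \eqref{v}, together with local elliptic estimates, it gives $|Qv_j|\le C\eta_j$. By \eqref{a}, a subsequence of $(a_j)$ converges in $C^1_{\rm loc}$ to a nonnegative solution of
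$$
\ddot a=-\int_0^\pi a\omega_0^2\log(a\omega_0)\,\d t=-a\log(a/a_*)
$$
with a positive maximum at $0$. Thus $y:=a/a_*$ solves \eqref{log}, and $y>0$ by Lemma \ref{L:log}.

Next, $\ddot b_j=-P(N'(v_j)z_j)$ and $|N'(v_j)|\le C(1+|\log a_j|+|\log\omega|)$. By \eqref{cone}, on each bounded interval of $\sigma$ we have $|\ddot b_j|\le C(|b_j|+|\dot b_j|)$. Gronwall's inequality yields $b_j\to b$ in $C^1_{\rm loc}$ along a subsequence. Let $(s_j)$ be such that $\sqrt{\eta_j}\,s_j$ is bounded. By \eqref{cone} and elliptic estimates, subsequences of $z_j(s_j+\cdot)$ converge in $C^1_{\rm loc}(\overline S)$ to solutions of $\Delta z+z=0$ with $\rho z\in L^2(S)$. For $i\ge2$, the $i$-th sine coefficient of $z$ is a combination of $\e^{\pm\sqrt{i^2-1}\,s}$, and it must vanish since $\mu<\sqrt3$. Hence $Qz_j/\omega\to0$ uniformly for bounded $\sigma$. Since $N'(v_j)\to1+\log(yv_*)$, the limit $b$ solves \eqref{loglin}.
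\end{proof}

The limit $y\equiv1$ is degenerate and requires a finer analysis. For $r>0$, let $\Sol_L^r:=\{v\in\Sol_L\colon|a(0)-a_*|<r\}$.

\begin{lemma}[Solutions of small amplitude]\label{L:small}
There exist $r>0$ and $\vep_0>0$ such that, for $\eta,\ell\le\vep_0$, one has $|Pv_0-a_*|<r$ and the following hold\/{\rm :}
\begin{enumerate}
\item[(i)] For each $L>0$, the set $\Sol_L^r$ has at most one element, and this element has no nontrivial even $2L$-periodic Jacobi field.
\item[(ii)] There is $L_*\ge L_0$ such that $L_i\to L_*$ whenever $v_i\in\Sol^r_{L_i}$ and $v_i\to v_0$ locally uniformly. Moreover, $\eta L_*^2\to\pi^2$ as $(\eta,\ell)\to(0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a formulation which is regular in the limit.} Put $\tau:=\pi s/L$ and $\nu:=\pi^2/(\eta L^2)$. Let $X$ and $Y$ be the spaces of even, $2\pi$-periodic $H^1$ functions of $\tau$ with values in $H^2\cap H^1_0(0,\pi)$ and $L^2(0,\pi)$, respectively, over the complex numbers. By elliptic regularity, even $2L$-periodic solutions and Jacobi fields belong to $X$. Equation \eqref{v} reads
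$$
\mathcal F(v,\nu):=v-\mathcal R_\nu\big(v+N(v)\big)=0,\qquad\mathcal R_\nu:=(1-\nu\partial_\tau^2+\eta^{-1}H)^{-1}.
$$
For complex $\nu$ with $|\nu-1|<1/2$, eigenfunction expansion shows that $\|\mathcal R_\nu Q\|_{Y\to X}\le C\eta$. Hence, as $(\eta,\ell)\to(0,0)$, the operators $\mathcal R_\nu\colon Y\to X$ converge in norm, uniformly in $\nu$, to $\omega_0(1-\nu\partial_\tau^2)^{-1}P_0$, where $P_0W:=\int_0^\pi W\omega_0\,\d t$.

The map $v\mapsto f:=v/v_*$ is bounded from $X$ into the Banach algebra of periodic $H^1$ functions with values in $C[0,\pi]$, and
$$
N(v)=\lambda m\,v_*f\,(\log v_*+\log f)\int_0^1v_*^{\eta\vartheta}f^{\eta\vartheta}\,\d\vartheta.
$$
So $N$ is holomorphic from a fixed ball of $X$ around $v_*$ into $Y$, and it converges there uniformly to $v\log v$. Therefore $\mathcal F$ converges to a holomorphic map $\mathcal F_0$ uniformly near $(v_*,1)$, and so do its derivatives. The real zeros of $\mathcal F_0$ are the pairs $(yv_*,\nu)$ with $\nu y_{\tau\tau}+y\log y=0$.

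\emph{Step 2: Lyapunov--Schmidt reduction.} Put $\Lambda(\phi):=P_0((2+\log v_*)\phi)$, so that $\Lambda(\omega_0)=2$. On functions $\phi(t)\cos i\tau$, the derivative $D_v\mathcal F_0(v_*,\nu)$ acts by
$$
\phi\mapsto\phi-\frac{\Lambda(\phi)}{1+\nu i^2}\,\omega_0.
$$
At $\nu=1$, its kernel is spanned by $\zeta:=\omega_0\cos\tau$, and its range $X_1$ is a closed complement of the kernel. Consequently there is a neighbourhood $\mathcal U$ of $(v_*,1)$, independent of small $\eta$ and $\ell$, in which $\mathcal F=0$ is equivalent to
$$
v=v_*+\vep\zeta+\psi(\vep,\nu),\qquad B(\vep,\nu)=0,
$$
where $\psi\in X_1$ and the scalar function $B$ are holomorphic. The shift $\tau\mapsto\tau+\pi$ preserves $X_1$ and changes $\zeta$ into $-\zeta$. Hence $B(\vep,\nu)=\vep\,G(\vep^2,\nu)$ with $G$ holomorphic, and $G$ converges, with its derivatives, to the function $G_0$ associated with $\mathcal F_0$. The implicit function theorem in the subspace of functions independent of $\tau$ shows that $\vep=0$ gives the solution $v_0$, and that $v_0\to v_*$.

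We have $G_0(0,\nu)=1-2/(1+\nu)$, so $\partial_\nu G_0(0,1)\neq0$. By the expansion of the period in Lemma \ref{L:log}, the zero set of $G_0$ is given by $\nu=1-(1/3+o(1))\vep^2/a_*^2$. Hence the derivative of $G_0$ in its first variable does not vanish at $(0,1)$ either. After shrinking $\mathcal U$ and $\vep_0$, both partial derivatives of $G$ are nonzero in $\mathcal U$, and the real zero set of $G$ is the graph of a strictly monotone function $\nu=\nu(\vep^2)$, with $\nu(0)\to1$ as $(\eta,\ell)\to(0,0)$.

It follows that, for each $\nu$, there are at most two real solutions in $\mathcal U$ which depend on $\tau$. They differ by a half-period shift, so at most one of them lies in $\Sol_L$. At such a solution $\partial_\vep B\neq0$, that is, $D_v\mathcal F$ is injective. Define $L_*$ by $\nu(0)=\pi^2/(\eta L_*^2)$. If such solutions tend to $v_0$, then $\vep\to0$ and $L\to L_*$. Since $\partial_\vep B(0,\nu(0))=0$, the solution $v_0$ has a nontrivial $2L_*$-periodic Jacobi field. Thus $\gamma=(i\pi/L_*)^2$ for some $i\in\N$, and $L_*\ge L_0$.

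\emph{Step 3.} It remains to show that $(v,\nu)\in\mathcal U$ for all $v\in\Sol_L^r$, if $r$ and $\vep_0$ are small. Let $(\eta_j,\ell_j)\to(0,0)$ and $v_j\in\Sol_{L_j}$ with $a_j(0)\to a_*$. Apply Lemma \ref{L:lim}, taking for $z_j$ a positive multiple of $\partial_sv_j$. Then $y\equiv1$ and $b=-\sin\sigma$. Since $\sqrt{\eta_j}L_j$ is the first positive zero of $b_j$, we get $\nu_j\to1$. By \eqref{cone}, $|\partial_sv_j|\le C(|a_j'|+|a_j''|)\omega\le C\sqrt{\eta_j}\,\omega$. Hence $v_j+N(v_j)$ is bounded in $Y$, and it converges in $L^2$ to $v_*+v_*\log v_*$. The limit of $\mathcal R_{\nu_j}$ is bounded from $L^2$ into $X$. Therefore $v_j=\mathcal R_{\nu_j}(v_j+N(v_j))\to v_*$ in $X$, as required.
\end{proof}

\begin{proof}[Proof of Proposition {\rm \ref{P:nondeg}}]
If the assertion fails, there are $(\eta_j,\ell_j)\to(0,0)$, $v_j\in\Sol_{L_j}$ and even $2L_j$-periodic Jacobi fields $z_j\not\equiv0$. By Lemma \ref{L:cone} we can normalize $b_j(0)=1$. Let $y$ and $b$ be the limits in Lemma \ref{L:lim}. By (i) of Lemma \ref{L:small}, we have $y_0>1$. We shall show that $b$ is bounded, which contradicts Lemma \ref{L:log}.

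Choose $c_1>0$ smaller than the lower bound in Lemma \ref{L:amp} and so small that $a\le c_1$ implies $v\le1/\e$, and hence $pv^\eta\le1$. The set $\{s\in[0,L_j]\colon a_j(s)\ge c_1\}$ is an interval $[0,s_j]$. If $\sqrt{\eta_j}\,s_j$ were unbounded, then $y$ would be nonincreasing and bounded away from zero on $[0,\infty)$. It would then tend to $1$, which the conservation of $\dot y^2+y^2(\log y-1/2)$ excludes. So $\sqrt{\eta_j}\,s_j$ is bounded, and Lemma \ref{L:lim} gives $|z_j|\le C\omega$ for $|s|\le s_j$. For $s_j<s<2L_j-s_j$, the function $\omega$ is a positive supersolution to the linearized equation. By the maximum principle, $|z_j|\le C\omega$ there as well. Thus $|b|\le C$ on $\R$.
\end{proof}

\section{Proof of Theorem \ref{T:A}}\label{S:pfA}

We fix $\vep_0$ as in the preceding sections and first determine all periodic solutions.

\begin{proposition}[Uniqueness for a given period]\label{P:uniq}
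Let $\eta,\ell\le\vep_0$. Then $\Sol_L$ is empty for $L\le L_0$ and consists of the single element $v_L:=\lambda^{-1/\eta}U_L$ for $L>L_0$. Moreover, $v_L$ depends continuously on $L$ and tends to $v_0$ as $L\searrow L_0$.
\end{proposition}

\begin{proof}
Let $v\in\Sol_{L_1}$. By Proposition \ref{P:nondeg} and the implicit function theorem, $v$ lies on a locally unique curve $L\mapsto v^L$ of even $2L$-periodic solutions. They belong to $\Sol_L$, because the zeros of $a'$ are simple. Continue this curve to a maximal interval $(L_-,L_1]$. Since $\partial_sv^L$ solves \eqref{lin} and vanishes at $s=0$ and $s=L$, we have $\pi^2/L^2\le6/5$. So $L_->0$.

By Lemma \ref{L:amp}, subsequences of $v^L$ converge as $L\searrow L_-$ to positive, even, $2L_-$-periodic solutions with $a'\le0$ in $(0,L_-)$. If such a limit depended on $s$, it would lie in $\Sol_{L_-}$ by Proposition \ref{P:sym}, and the curve could be extended. Hence $v^L\to v_0$. By Lemma \ref{L:small}, $L_-=L_*$, and $v^L$ is the only element of $\Sol_L^r$ for $L$ close to $L_*$.

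Thus the curves through any two elements of $\Sol_{L_1}$ agree near $L_*$, and by local uniqueness they agree at $L_1$. We have also shown that $\Sol_L$ is empty for $L\le L_*$. On the other hand, for $L>L_0$ the Morse index of $v_0$ among $2L$-periodic functions exceeds one, so that $v_L\in\Sol_L$ by Lemma \ref{L:min}. Since $L_*\ge L_0$, we conclude that $L_*=L_0$.
\end{proof}

The remaining annuli are handled by the next lemma, in which $\lambda_i(A)$ is the $i$-th Dirichlet eigenvalue of $-\Delta$ in $A$.

\begin{lemma}[Thick annuli]\label{L:thick}
For every $R_1>0$ there exists $p_1>1$ such that all solutions to \eqref{LE} with $R\le R_1$ and $p\le p_1$ satisfy $p\|u\|_{L^\infty}^{p-1}<\lambda_2(A_R)$.
\end{lemma}

\begin{proof}
Let $u^j$ be solutions with $p_j\to1$ and $R_j\to R_\infty\in[0,R_1]$. Put $M_j:=\|u^j\|_{L^\infty}^{p_j-1}$ and $\hat u_j:=u^j/\|u^j\|_{L^\infty}$, extended by zero. Then $-\Delta\hat u_j\le M_j$ in $\R^2$. Hence the mean value of $\hat u_j$ over the disc of radius $M_j^{-1/2}$ around a maximum point is at least $7/8$. If $M_j\to\infty$, dilation by $\sqrt{M_j}$ therefore produces a positive solution of $-\Delta u=u$ in the plane, a half-plane, or the complement of a disc or a point. This is impossible, as in Lemma \ref{L:bdd}. So we may assume that $M_j\to M<\infty$.

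Let $A:=A_{R_\infty}$, to be read as the unit disc if $R_\infty=0$; recall that a point has zero capacity. A subsequence of $(\hat u_j)$ converges weakly in $H^1$ to a nontrivial nonnegative solution $\hat u\in H^1_0(A)$ of $-\Delta\hat u=M\hat u$. Thus $M=\lambda_1(A)$. The weak limits of the first two eigenfunctions of $A_{R_j}$ are orthonormal in $L^2$ and belong to $H^1_0(A)$. Hence $\liminf_j\lambda_2(A_{R_j})\ge\lambda_2(A)>M$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{T:A}}]
Let $R_1$ be the radius corresponding to $\ell=\vep_0$, and set $p_0:=\min\{p_1,1+\vep_0\}$.

Let first $R\le R_1$. The difference of two distinct solutions changes sign. By Lemma \ref{L:thick}, its positive and negative parts both have Rayleigh quotient less than $\lambda_2(A_R)$, contrary to the min-max principle. So $u_0$ is the only solution. The same lemma shows that the second eigenvalue of $\Lu_{u_0}$ is positive. Hence $\ker\Lu_{u_0}$ is trivial and, by separation of variables, $K<1$.

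Now let $R>R_1$. By Propositions \ref{P:sym} and \ref{P:uniq}, the nonradial solutions correspond to the translates of those $v_L$, $L>L_0$, for which $2\pi/\ell$ is a multiple of $2L$. By \eqref{L0}, this means $L=\pi/(k\ell)$ with $1\le k<K$, and (i) follows. The monotonicity in (ii) is given by Lemma \ref{L:min}, and the kernel by Lemma \ref{L:floq} and Proposition \ref{P:nondeg}. Among $2\pi/\ell$-periodic functions, the only possibly nonpositive eigenvalues of the linearization at $v_0$ are $i^2\ell^2-\gamma$, $i\in\Z$. This proves (iii).

To compute the Morse index, we split the $2kL$-periodic functions according to the conditions $z(\cdot+2L)=\e^{2\pi\mathrm i\vartheta}z$, where $\vartheta=0,1/k,\ldots,(k-1)/k$. The class $\vartheta=0$ contributes one negative eigenvalue, by Lemma \ref{L:min}. In each of the other classes the linearization at $v_L$ has no kernel for any $L>L_0$, so that its index does not depend on $L$. In the limit $L\searrow L_0$, the possibly nonpositive eigenvalues are $\gamma((i+\vartheta)^2-1)$, $i\in\Z$. None of them is zero, and exactly two are negative. The total index is $1+2(k-1)$.
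\end{proof}

The asymptotic formula for $K$ stated in the introduction follows from \eqref{L0}, since $\eta L_0^2\to\pi^2$ and $\pi R\ell\to1$.

\section{Solutions with distant bumps}\label{S:dilute}

From now on $p>1$ is arbitrary but fixed, and $\ell\le1$. For a solution $U$ to \eqref{strip}, we now write $a:=P_0U=\int_0^\pi U\omega_0\,\d t$. The \emph{Hamiltonian}
$$
T(U):=\int_0^\pi\Big(\frac12U_t^2-\frac12U_s^2-\frac{m}{p+1}U^{p+1}\Big)\,\d t
$$
is independent of $s$, as one checks by differentiation. We shall also use the following observation: if $\Delta W+VW=0$, then $\beta(s):=\|W(s,\cdot)\|_{L^2}$ satisfies
\begin{equation}\label{beta}
\beta''\ge(1-\bar V)\beta,\qquad\bar V(s):=\sup_t|V(s,t)|,
\end{equation}
in the sense of distributions.

\begin{lemma}[The solitary wave in the strip]\label{L:w}
For $\ell=0$, problem \eqref{strip} has a solution $w\in H^1_0(S)$, unique up to translation. It can be taken even in $s$, with $w_s<0$ for $s>0$. Moreover,
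\begin{enumerate}
\item[(i)] every Jacobi field of $w$ is a multiple of $w_s$\/{\rm ;}
\item[(ii)] every bounded solution with $\ell=0$ which tends to zero as $s\to-\infty$ is a translate of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements about $w$, and (i) for Jacobi fields in $H^1_0(S)$, are due to Dancer~\cite[Lemma 5]{Da}; see also~\cite[Lemma 1.3]{AIM}. By \eqref{beta}, every Jacobi field of $w$ decays exponentially, and so (i) follows.

For (ii), we apply the method of moving planes in the variable $s$. It can be started at $-\infty$, where $pU^{p-1}<1/2$. Either it stops at a line of symmetry, in which case $U$ decays at both ends and $U\in H^1_0(S)$, or $U_s\ge0$ in $S$. In the latter case $U$ converges as $s\to\infty$ to a positive solution $\phi=\phi(t)$. Then $0=T(U)=T(\phi)=(\frac12-\frac1{p+1})\int_0^\pi\phi_t^2\,\d t$, which is absurd.
\end{proof}

We put $\alpha:=P_0w$. Then $\alpha'<0$ in $(0,\infty)$, and $\alpha''(0)<0$ by Hopf's lemma.

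By Lemma \ref{L:bdd}, every periodic solution satisfies
\begin{equation}\label{aq}
a''=(1-q)a,\qquad0<q\le Ca^{p-1}.
\end{equation}
Choose $\delta_0\in(0,\alpha(0))$ such that $q\le3/4$ whenever $a\le\delta_0$. A critical point of $a$ with $a\le\delta_0$ is then a strict local minimum point, and we call it a \emph{neck}. A local maximum point of $a$ is called a \emph{peak}.

Suppose that $s_j$ is a neck of a periodic solution $U_j$ and that $a_j(s_j)\to0$. By \eqref{Har}, subsequences of $U_j(s_j+\cdot)/a_j(s_j)$ converge to positive harmonic functions in $S$ which vanish on $\partial S$. These are combinations of $\e^{\pm s}\omega_0$. Since $a_j'(s_j)=0$, it follows that
\begin{equation}\label{neck}
\frac{U_j(s_j+\cdot)}{a_j(s_j)}\to\omega_0\cosh s\ \mbox{ in }C^1_{\rm loc}(\overline S),\qquad\frac{T(U_j)}{a_j(s_j)^2}\to\frac12.
\end{equation}
In particular, after decreasing $\delta_0$, we have $T(U)\ge a^2/4$ at every neck of every periodic solution.

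We say that a sequence $(U_j)$ of periodic solutions is \emph{dilute} if $\ell_j\to0$ and $\min a_j\to0$. The index $j$ will often be omitted. All limits below are uniform with respect to the choice of peaks and necks, since they are proved for arbitrary choices.

\begin{lemma}[Structure of dilute sequences]\label{L:struct}
Let $(U_j)$ be dilute and $T:=T(U_j)$. For large $j$, the critical points of $a$ are alternately peaks and necks. If a peak is placed at $0$ and the next neck is at $L$, then $U\to w$ in $C^2_{\rm loc}(\overline S)$, $a(s)\le C\e^{-s/2}$ in $[0,L]$, and
\begin{equation}\label{len}
T\to0,\qquad\frac{a(L)^2}{2T}\to1,\qquad\e^La(L)\to A_*,
\end{equation}
where $A_*:=\lim_{s\to\infty}\e^s(\alpha-\alpha')\in(0,\infty)$. The same holds to the left of a peak.
\end{lemma}

\begin{proof}
By \eqref{neck} at a minimum point, $T\to0$. Hence $a\to0$ at all necks, and \eqref{neck} applies to each of them. This gives the first two limits in \eqref{len}.

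To the right of a neck, $a$ increases until it reaches $\delta_0$ at some point $s_1$. By \eqref{Har}, the distance from the neck to $s_1$ diverges. Any limit of $U(s_1+\cdot)$ is thus a bounded solution with $\ell=0$ such that $a'\ge0$ and $a''\ge a/4$ for $s\le0$. It tends to zero as $s\to-\infty$, and so it is a translate of $w$. As $\alpha$ has a single, nondegenerate critical point, $a$ goes on increasing up to a peak, near which $U\to w$. Afterwards it decreases below $\delta_0$, so that the next critical point is a neck.

Now place this peak at $0$, and let $r$ be so large that $\alpha(r)<\delta_0$. In $[r,L]$ we have $a'\le0$ and $a''\ge a/4$, and $a'(L)=0$. Hence $a(s)\le2a(r)\e^{-(s-r)/2}$, and $\int_r^Lq\,\d s\le Ca(r)^{p-1}$. The function $\mathcal A:=\e^s(a-a')$ satisfies $0\le\mathcal A'=\e^sqa\le q\mathcal A$. Therefore
$$
\e^La(L)=\mathcal A(L)=\mathcal A(r)\big(1+O(a(r)^{p-1})\big).
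$$
The same computation for $w$ shows that $A_*$ exists and is positive. Letting $j\to\infty$ and then $r\to\infty$, we obtain the last limit in \eqref{len}.
\end{proof}

Let $(U_j)$ and $(\tilde U_j)$ be dilute sequences with the same $\ell_j$, both with a peak at $0$, such that $T(\tilde U)/T(U)\to1$. The case $\tilde U=U$ is allowed. Let $L$ and $d$ be the next neck and the next peak of $U$. By \eqref{len}, $d=2L+o(1)$, and the corresponding points for $\tilde U$ are $L+o(1)$ and $d+o(1)$. With $U^\vartheta:=(1-\vartheta)U+\vartheta\tilde U$, set
\begin{gather*}
V:=pm\int_0^1(U^\vartheta)^{p-1}\,\d\vartheta,\\
T'[W]:=\int_0^1\!\!\int_0^\pi\big(U^\vartheta_tW_t-U^\vartheta_sW_s-m(U^\vartheta)^pW\big)(L,t)\,\d t\,\d\vartheta.
\end{gather*}
The difference $W=\tilde U-U$ solves $\Delta W+VW=0$, and $T'[W]=T(\tilde U)-T(U)$.

\begin{lemma}[Linear estimate between two peaks]\label{L:gap}
In the above setting, let $W=W_j$ solve $\Delta W+VW=0$ in $S$ and satisfy $|W|\le C$ for $-L\le s\le d+L$. Then, along a subsequence,
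$$
W\to c_-w_s,\qquad W(d+\cdot)\to c_+w_s\quad\mbox{ in }C^1_{\rm loc}(\overline S)
$$
for some $c_\pm\in\R$, and
\begin{equation}\label{jump}
\frac{T'[W]}{T(U)}\to c_+-c_-.
\end{equation}
If $c_-=c_+=0$, then $W\to0$ uniformly for $0\le s\le d+1$.
\end{lemma}

\begin{proof}
The first assertion follows from (i) of Lemma \ref{L:w}. By Lemma \ref{L:struct}, we have $\bar V\le C(\e^{-\kappa s}+\e^{-\kappa(d-s)})$ in $[0,d]$, where $\kappa:=(p-1)/2$. Fix $r_0$ such that $\int_{r_0}^{d-r_0}\bar V\,\d s\le1$. By \eqref{beta} and the maximum principle, in $[r_0,d-r_0]$ we have
$$
\beta(s)\le\beta(r_0)\e^{r_0-s}+\beta(d-r_0)\e^{s-d+r_0}+\frac12\int_{r_0}^{d-r_0}\e^{-|s-s'|}\bar V(s')\beta(s')\,\d s'.
$$
The function $\Theta(s):=\e^{-s}+\e^{s-d}$ satisfies $\e^{-|s-s'|}\Theta(s')\le\Theta(s)$. Hence
\begin{equation}\label{Theta}
\beta\le2\e^{r_0}\big(\beta(r_0)+\beta(d-r_0)\big)\Theta\quad\mbox{ in }[r_0,d-r_0].
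\end{equation}
Together with local elliptic estimates, this proves the last assertion.

Let $b:=P_0W$ and $\mathcal B:=\e^s(b-b')$. By \eqref{Theta}, $|\mathcal B'|=\e^s|P_0(VW)|\le C\bar V$ in $[r_0,L]$. Thus $|\mathcal B(L)-\mathcal B(r)|\le C\e^{-\kappa r}$ for $r_0\le r\le L$. As $j\to\infty$, $\mathcal B(r)$ tends to $c_-\e^r(\alpha'-\alpha'')(r)$, and this tends to $-c_-A_*$ as $r\to\infty$. Using \eqref{len}, and arguing in the same way from the peak at $d$, we find that
$$
\frac{(b-b')(L)}{a(L)}\to-c_-,\qquad\frac{(b+b')(L)}{a(L)}\to c_+.
$$
By \eqref{Theta} and \eqref{len}, $W(L+\cdot)/a(L)$ is bounded in $C^1_{\rm loc}(\overline S)$. By \eqref{neck}, $U^\vartheta(L+\cdot)/a(L)\to\omega_0\cosh s$. Since $\int_0^\pi(\partial_t\omega_0)W_t\,\d t=b$, it follows that
$$
\frac{T'[W]}{a(L)^2}=\frac{b(L)}{a(L)}+o(1)\to\frac{c_+-c_-}2.
$$
This is \eqref{jump}, because $a(L)^2/T(U)\to2$.
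\end{proof}

Note that $c_-=0$ whenever $(P_0W)'(0)=0$, since $\alpha''(0)\neq0$.

\section{Proofs of Theorem \ref{T:B} and Corollary \ref{C:FDE}}\label{S:pfB}

As the number of bumps is not bounded, we compare two solutions after realigning them at each peak.

\begin{proposition}[The Hamiltonian determines the solution]\label{P:T}
Let $(U_j)$ and $(\tilde U_j)$ be dilute sequences with the same $\ell_j$, both with a peak at $0$. If $T(\tilde U_j)=T(U_j)$, then $\tilde U_j=U_j$ for large $j$.
\end{proposition}

\begin{proof}
Let $(s_i)_{i\in\Z}$ and $(\tilde s_i)_{i\in\Z}$ be the peaks in increasing order, with $s_0=\tilde s_0=0$. Put $d_i:=s_{i+1}-s_i$ and $h_i:=\tilde s_{i+1}-\tilde s_i-d_i$. By \eqref{len}, $h_i\to0$ uniformly in $i$. Define
$$
W^i:=\tilde U(\tilde s_i+\cdot)-U(s_i+\cdot),\qquad D:=\sup_{i\in\Z}\ \sup_{[0,d_i+1]\times(0,\pi)}|W^i|.
$$
We have
$$
W^i(d_i+s,t)-W^{i+1}(s,t)=\tilde U(\tilde s_{i+1}+s-h_i,t)-\tilde U(\tilde s_{i+1}+s,t).
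$$
Evaluating this at $(1,\pi/2)$, where $w_s\neq0$, we get $|h_i|\le CD$. The same identity then shows that $|W^i|\le CD$ for $-d_{i-1}\le s\le d_i+d_{i+1}$.

Suppose that $D>0$ along a subsequence, and choose $i$ for which the inner supremum exceeds $D/2$. We apply Lemma \ref{L:gap} to $W^i/D$. Since $(P_0W^i)'(0)=0$, we have $c_-=0$. Since $T'[W^i]=0$, we have $c_+=0$ by \eqref{jump}. Hence $W^i/D\to0$ uniformly for $0\le s\le d_i+1$, a contradiction. So $D=0$ and $h_i=0$ for all $i$, which means that $\tilde U=U$.
\end{proof}

\begin{proposition}\label{P:dilute}
Let $(U_j)$ be dilute. Then, for large $j$, $U_j$ is a translate of $U_{L_j}$, where $L_j\to\infty$ and $2L_j$ is its least period. For any $k_j\in\N$, the $2k_jL_j$-periodic Jacobi fields of $U_j$ are multiples of $\partial_sU_j$.
\end{proposition}

\begin{proof}
Place a peak at $0$, and let $d$ be the next one. By Proposition \ref{P:T}, $U$ coincides with $U(-s,t)$ and with $U(s+d,t)$. So $U$ is even and has least period $d=2L$, and $L\to\infty$.

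By the energy bound in Lemma \ref{L:min}, the sequence $(U_{L_j})$ is dilute too. Its peaks and necks are the even and the odd multiples of $L$, respectively. Hence $T(U_L)/T(U)\to1$ by \eqref{len}. If $U_L\neq U$ along a subsequence, apply Lemma \ref{L:gap} to $(U_L-U)/\|U_L-U\|_{L^\infty}$. This function is even about $0$ and about $d$. Thus $c_-=c_+=0$, and it tends to zero uniformly, which is absurd.

Finally, let $z$ be a $2kL$-periodic Jacobi field, and take $\tilde U=U$. Since $a''(0)\neq0$, there are numbers $\xi_i$, periodic in $i$ with period $k$, such that
$$
W^i:=z(id+\cdot)-\xi_iU_s\quad\mbox{ satisfies }\quad(P_0W^i)'(0)=0.
$$
Let $D$ be the maximum of $|W^i|$ over all $i$ and $0\le s\le d+1$. We have
\begin{equation}\label{shift}
W^i(d+\cdot)-W^{i+1}=(\xi_{i+1}-\xi_i)U_s.
\end{equation}
As before, this gives $|\xi_{i+1}-\xi_i|\le CD$ and $|W^i|\le CD$ for $-d\le s\le2d$. If $D=0$, then $z$ is a multiple of $U_s$.

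Suppose that $D>0$ along a subsequence. For any Jacobi field $W$, the integral $\int_0^\pi(U_tW_t-U_sW_s-mU^pW)\,\d t$ is independent of $s$, and it vanishes for $W=U_s$. Therefore $T'[W^i]=T'[z]$ for all $i$. For any choice of $i=i_j$, Lemma \ref{L:gap} applies to $W^i/D$ and $W^{i+1}/D$, in both cases with $c_-=0$. By \eqref{shift}, the constant $c_+$ for $W^i/D$ is the limit of $(\xi_{i+1}-\xi_i)/D$. Thus \eqref{jump} yields
$$
\max_i\left|\frac{\xi_{i+1}-\xi_i}D-\frac{T'[z]}{D\,T(U)}\right|\to0.
$$
The differences $\xi_{i+1}-\xi_i$ have mean zero over a period. Hence both fractions tend to zero, uniformly in $i$. So $c_+=0$ for every choice of $i$, and the last assertion of Lemma \ref{L:gap} contradicts the definition of $D$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{T:B}}]
Let $u^j$ be solutions to \eqref{LE} with $R_j\to\infty$ and $R_j^{-1}\int|\nabla u^j|^2\,\d x\to0$, and let $U_j$ be the corresponding solutions to \eqref{strip}. By the conformal invariance of the Dirichlet integral,
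$$
\frac{2\pi}{\ell_j}\min a_j^2\le\int_0^{2\pi/\ell_j}\!\!\int_0^\pi|\nabla U_j|^2\,\d t\,\d s=(R_j\ell_j)^{4/(p-1)}\int_{A_{R_j}}|\nabla u^j|^2\,\d x.
$$
Since $R_j\ell_j\to1/\pi$, the sequence $(U_j)$ is dilute. By Proposition \ref{P:dilute}, for large $j$ the solution $u^j$ is nonradial and equivalent to some $u_{k_j}$, and its kernel is spanned by $\partial_\theta u^j$. This proves the existence of $\delta$.

The convergence and the exponential bound in Lemma \ref{L:struct} also give $k_j^{-1}\int|\nabla u^j|^2\,\d x\to e_p$. By Lemma \ref{L:min}, this applies in particular to $u^j=u_k$ with $k$ fixed. Hence, for large $R$, the solutions of energy at most $E$ are the rotations of those $u_k$ for which $1\le k<E/e_p$. These have different least periods, and the count follows.
\end{proof}

\begin{proof}[Proof of Corollary {\rm \ref{C:FDE}}]
According to~\cite[Theorem 5.1]{AIM}, written in the original time variable, the asserted estimate holds whenever $u$ lies on a connected closed $C^1$ submanifold of $H^1_0(A_R)$ which consists of solutions to \eqref{LE} and whose tangent space at $u$ is $\ker\Lu_u$. We take the orbit of $u$ under rotations, which is a circle or a point. Under the first assumption, the condition on the kernel is given by Theorem \ref{T:A}.

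Under the second assumption, recall that $\|\nabla\varrho\|_{L^2}/\|\varrho\|_{L^{p+1}}$ is nonincreasing along \eqref{FDE} (see~\cite{BH}), and that every solution to \eqref{LE} satisfies
$$
\int_{A_R}|\nabla u|^2\,\d x=\big(\|\nabla u\|_{L^2}/\|u\|_{L^{p+1}}\big)^{2(p+1)/(p-1)}.
$$
Hence $u$ fulfills \eqref{low}, and Theorem \ref{T:B} applies.
\end{proof}

\appendix

\section{Proof of Lemma \ref{L:log}}\label{A:log}

Solutions to \eqref{log} satisfy
$$
\dot y^2+y^2\big(\log y-\tfrac12\big)=-I,\qquad I:=y_0^2\big(\tfrac12-\log y_0\big).
$$
If $y_0>\sqrt\e$, then $y$ reaches zero with nonzero velocity, which is excluded. If $y_0=\sqrt\e$, then $y=\e^{1/2-\sigma^2/4}$. In this case a bounded even solution $b$ of \eqref{loglin} satisfies $\dot b=O(|\sigma|^3)$. Hence the constant $b\ddot y-\dot b\dot y=b(0)\ddot y(0)$ is zero, and $b\equiv0$.

Let $1<y_0<\sqrt\e$. The function $x:=\log(2I/y^2)$ satisfies
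$$
\tfrac12\dot x^2+\e^x-1-x=h,\qquad h:=-\log(2I)>0,
$$
where $\d h/\d y_0>0$ and $h=(2+o(1))(y_0-1)^2$ as $y_0\to1$. So $y$ is positive and periodic. We compute its least period $\Pi(h)$ by the Laplace transform, a method used by Rothe~\cite{Ro} for the Lotka--Volterra system. Since $\Pi(h)$ is the derivative of the area enclosed by the orbit, for $\beta>0$ we have
$$
\int_0^\infty\e^{-\beta h}\Pi(h)\,\d h=\iint_{\R^2}\e^{-\beta(\xi^2/2+\e^x-1-x)}\,\d x\,\d\xi=\sqrt{\frac{2\pi}\beta}\,\frac{\e^\beta\,\Gamma(\beta)}{\beta^\beta}.
$$
By Binet's first formula for $\log\Gamma$, the right-hand side equals
$$
\frac{2\pi}\beta\exp\Big(\int_0^\infty\e^{-\beta h}\chi(h)\,\d h\Big),\qquad\chi(h):=\frac1h\Big(\frac12\coth\frac h2-\frac1h\Big).
$$
The function $\chi$ is positive, bounded and continuous, and $\chi(0+)=1/12$. By the uniqueness of the Laplace transform,
$$
\Pi(0+)=2\pi,\qquad\frac{\d\Pi}{\d h}=2\pi\sum_{i\ge1}\frac{\chi^{*i}}{i!}>0,
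$$
where $\chi^{*i}$ is the $i$-fold convolution on $(0,\infty)$. In particular $\Pi(h)=2\pi+(\pi/6+o(1))h$, which is the asserted expansion.

Finally, the even solutions to \eqref{loglin} are the multiples of $b:=\partial y/\partial y_0$. Differentiating the identity $y(\sigma+\Pi)=y(\sigma)$ in $y_0$ gives $b(\sigma+\Pi)=b(\sigma)-(\d\Pi/\d y_0)\,\dot y(\sigma)$. Since $\d\Pi/\d y_0>0$, the function $b$ is unbounded.\qed

\begin{thebibliography}{99}
\bibitem{AIM} G.~Akagi, N.~Ikoma and Y.~Maekawa, Optimal rate of convergence to nonradial asymptotic profiles for fast diffusion in thin annuli, arXiv preprint, November 2026.
\bibitem{BCDT} D.~Bartolucci, P.~Cosentino, R.~Dutta and P.-D.~Thizy, Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains, arXiv:2612.01713.
\bibitem{BH} J.G.~Berryman and C.J.~Holland, Stability of the separable solution for fast diffusion, Arch. Rational Mech. Anal. 74 (1980), 379--388.
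\bibitem{BF} M.~Bonforte and A.~Figalli, Sharp extinction rates for fast diffusion equations on generic bounded domains, Comm. Pure Appl. Math. 74 (2021), 744--789.
\bibitem{By} J.~Byeon, Existence of many nonequivalent nonradial positive solutions of semilinear elliptic equations on three-dimensional annuli, J. Differential Equations 136 (1997), 136--165.
\bibitem{CW} F.~Catrina and Z.-Q.~Wang, Nonlinear elliptic equations on expanding symmetric domains, J. Differential Equations 156 (1999), 153--181.
\bibitem{CLPZZ} H.-G.~Chen, P.~Luo, S.~Peng, F.~Zhong and Y.~Zhou, Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains, arXiv:2611.39692.
\bibitem{Co} C.V.~Coffman, A nonlinear boundary value problem with many positive solutions, J. Differential Equations 54 (1984), 429--437.
\bibitem{DGP} L.~Damascelli, M.~Grossi and F.~Pacella, Qualitative properties of positive solutions of semilinear elliptic equations in symmetric domains via the maximum principle, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999), 631--652.
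\bibitem{Da} E.N.~Dancer, On the influence of domain shape on the existence of large solutions of some superlinear problems, Math. Ann. 285 (1989), 647--669.
\bibitem{DY} E.N.~Dancer and S.~Yan, Multibump solutions for an elliptic problem in expanding domains, Comm. Partial Differential Equations 27 (2002), 23--55.
\bibitem{FS} E.~Feireisl and F.~Simondon, Convergence for semilinear degenerate parabolic equations in several space dimensions, J. Dynam. Differential Equations 12 (2000), 647--673.
\bibitem{GNN} B.~Gidas, W.-M.~Ni and L.~Nirenberg, Symmetry and related properties via the maximum principle, Comm. Math. Phys. 68 (1979), 209--243.
\bibitem{GS} B.~Gidas and J.~Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, Comm. Partial Differential Equations 6 (1981), 883--901.
\bibitem{GGPS} F.~Gladiali, M.~Grossi, F.~Pacella and P.N.~Srikanth, Bifurcation and symmetry breaking for a class of semilinear elliptic equations in an annulus, Calc. Var. Partial Differential Equations 40 (2011), 295--317.
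\bibitem{Ka} B.~Kawohl, \emph{Rearrangements and convexity of level sets in PDE}, Lecture Notes in Math. 1150, Springer, 1985.
\bibitem{Ki} K.~Kirchg\"assner, Wave-solutions of reversible systems and applications, J. Differential Equations 45 (1982), 113--127.
\bibitem{Li} Y.Y.~Li, Existence of many positive solutions of semilinear elliptic equations on annulus, J. Differential Equations 83 (1990), 348--367.
\bibitem{Lin} C.-S.~Lin, Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$, Manuscripta Math. 84 (1994), 13--19.
\bibitem{SSLin} S.-S.~Lin, Existence of many positive nonradial solutions for nonlinear elliptic equations on an annulus, J. Differential Equations 103 (1993), 338--349.
\bibitem{Mi} A.~Mielke, Essential manifolds for an elliptic problem in an infinite strip, J. Differential Equations 110 (1994), 322--355.
\bibitem{NN} W.-M.~Ni and R.D.~Nussbaum, Uniqueness and nonuniqueness for positive radial solutions of $\Delta u+f(u,r)=0$, Comm. Pure Appl. Math. 38 (1985), 67--108.
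\bibitem{Pa} F.~Pacella, Symmetry results for solutions of semilinear elliptic equations with convex nonlinearities, J. Funct. Anal. 192 (2002), 271--282.
\bibitem{PW} F.~Pacella and T.~Weth, Symmetry of solutions to semilinear elliptic equations via Morse index, Proc. Amer. Math. Soc. 135 (2007), 1753--1762.
\bibitem{Ro} F.~Rothe, The periods of the Volterra--Lotka system, J. Reine Angew. Math. 355 (1985), 129--138.
\bibitem{VF} A.~Vanderbauwhede and B.~Fiedler, Homoclinic period blow-up in reversible and conservative systems, Z. Angew. Math. Phys. 43 (1992), 292--318.
\bibitem{WZ} Z.-Q.~Wang and C.~Zhang, Convergence from power-law to logarithm-law in nonlinear scalar field equations, Arch. Ration. Mech. Anal. 231 (2019), 45--61.
\end{thebibliography}

\end{document}
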